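\documentclass[11pt, letterpaper, oneside]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\un}{\underline}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\kp}{K^{\perp}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\db}{\bar\partial}

\begin{document}

\title{Singular reduction of branes in generalized complex geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reduce branes in generalized complex manifolds with no assumption on their characteristic foliation. Every brane has a canonical stratification whose pieces reduce to holomorphic Poisson manifolds, and a canonical Hausdorff quotient carrying a Poisson bracket. This quotient is a complex space exactly when it is locally compact. In particular, every compact brane reduces to a compact normal complex Poisson space. If the leaf space is Hausdorff, the foliation is automatically regular and the leaf space is a holomorphic Poisson orbifold. A non-compact brane may have no categorical quotient among complex spaces.
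\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In ordinary Poisson geometry a coisotropic submanifold $C$ comes with a characteristic foliation $\cF$, and the leaf space $C/\cF$ is a Poisson manifold whenever it is smooth. Often it is not, because leaves can change dimension, have holonomy, or accumulate on each other. For zero level sets of proper hamiltonian actions there is still a stratified quotient \cite{SL}, whose construction relies on the group.

In generalized complex geometry the natural submanifolds are Gualtieri's branes $(C,L)$ \cite{Gu}. They are coisotropic, and Zambon's reduction theorem \cite[Thm.~7.4]{Za} says that \emph{if $C/\cF$ is a smooth manifold}, then it inherits a) an exact Courant algebroid, b) a generalized complex structure and c) a space-filling brane. Together these amount to a holomorphic Poisson structure. The hypothesis already fails for a complex line in $\CC^2$ \cite[Rem.~7.7]{Za}. The purpose of this paper is to remove it.

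A brane has a natural class of holomorphic maps to complex spaces, all constant on the leaves. Identifying the points that these maps do not separate gives a Hausdorff space $\un C$, which always carries a sheaf of Poisson algebras (Prop.~\ref{poisson}). We show that \emph{every} brane has a canonical stratification, and that each stratum reduces to a holomorphic Poisson manifold for which a), b) and c) hold (Thm.~\ref{strata}). These manifolds map locally injectively to $\un C$ and cover it. When $C/\cF$ is smooth there is one stratum, and we recover Zambon's theorem.

One would like $\un C$ itself to be a complex space. Our main result, Thm.~\ref{main}, says that this happens if and only if $\un C$ is locally compact, and that $\un C$ is then a normal Poisson space and the categorical quotient of $C$. So \emph{every compact brane reduces to a compact normal complex Poisson space}, whose singularities can be worse than those of an orbifold (Ex.~\ref{cone}). For non-compact branes the hoped-for statement is false: Ex.~\ref{counter} has no categorical quotient at all.

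Finally, Thm.~\ref{haus} shows that $\un C$ equals the leaf space exactly when the latter is Hausdorff. This topological condition forces $\cF$ to be regular and $C/\cF$ to be a holomorphic Poisson orbifold. At the other extreme, $\un C$ is a point if some leaf is dense. We do not treat the weak branes of \cite{Za}.

The general reduction theory of \cite{BCMZ} keeps the assumption of a smooth quotient. Where $\cF$ is regular, the transverse holomorphic Poisson structure is described in \cite{Gu}. Bailey \cite{Ba} showed, by a Nash--Moser argument, that even-dimensional branes are locally holomorphic coisotropic submanifolds. We need only a consequence of this (Prop.~\ref{charts}), which we prove directly by Malgrange's method \cite{Ma}. For singular quotients, Poisson brackets have been constructed on invariant smooth functions \cite{AM}, and on analytic quotients whose existence is assumed \cite{CM}. Mart\'inez and Verjovsky \cite{MV} construct normal quotients of singular holomorphic foliations with bounded leaf volumes on compact K\"ahler manifolds. Our construction of complex structures follows Cartan's quotient theorem \cite{Ca} and its semi-proper versions \cite{Fu}. For regular holomorphic foliations, the fact that a Hausdorff leaf space is a complex space is due to Holmann \cite{Ho}.

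\medskip
\textbf{Plan of the paper:} Section \ref{review} recalls branes and some complex analysis. Section \ref{hol} constructs $\un C$ and its bracket. Section \ref{arb} reduces the strata of an arbitrary brane. Section \ref{lc} contains the main theorem, and Section \ref{leaf} treats Hausdorff leaf spaces.

\section{Review of branes and complex spaces}\label{review}

\subsection{Branes}
See \cite{Gu,Za} for details. Manifolds are Hausdorff and second countable. Let $E\to M$ be an exact Courant algebroid with anchor $\pi$. We identify $T^*M$ with $\ker\pi$, so that $2\la\xi,e\ra=\xi(\pi e)$. Closed 1-forms satisfy $[\xi,\cdot]=0$. A \emph{generalized complex structure} is an orthogonal endomorphism $\cJ$ of $E$ with $\cJ^2=-1$ whose $+i$-eigenbundle $E_+$ is involutive. The map $\sharp=\pi\cJ|_{T^*M}$ defines a Poisson structure on $M$.

A \emph{brane} $(C,L)$ consists of a submanifold $C$, which we take to be connected, and an involutive maximal isotropic subbundle $L\subset E|_C$ with $\pi(L)=TC$ and $\cJ L=L$. Then $L\cap T^*M=N^*C$. Locally there is a splitting in which $E$ is the untwisted $TM\oplus T^*M$ and $L=TC\oplus N^*C$. The \emph{characteristic distribution} is $\cF=\sharp N^*C\subset TC$. Its leaves are the orbits of the flows of the vector fields $\sharp dg$ with $g|_C=0$.

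The bundle $\ell=L_\CC\cap E_+$ is a complex Lie algebroid over $C$. The image $A=\pi(\ell)$ of its anchor satisfies
\begin{equation}\label{A}
A+\bar A=T_\CC C,\qquad A\cap\bar A=\cF_\CC .
\end{equation}
Indeed $L_\CC=\ell\oplus\bar\ell$, and for $\xi\in N^*C$ the vector $\cJ\xi+i\xi\in\ell$ has anchor $\sharp\xi$. Conversely, if $e\in\ell$ and $e'\in\bar\ell$ have the same anchor $v$, then $e-e'\in N^*_\CC C$ and $\sharp(e-e')=2iv$.

A holomorphic Poisson manifold $(N,I,\sigma)$ carries the generalized complex structure
\begin{equation}\label{tri}
\begin{pmatrix}-I&\sigma+\bar\sigma\\0&I^*\end{pmatrix}
\end{equation}
on the untwisted $TN\oplus T^*N$. Any complex coisotropic submanifold $C$, with $L=TC\oplus N^*C$, is a brane for it. In particular $TN$ is a space-filling brane.

\begin{remark}\label{even}
Multiply $(C,L)$ by the zero section of the symplectic manifold $T^*S^1$. This replaces $\cF$ by $\cF\oplus TS^1$ and $A$ by $A\oplus T_\CC S^1$. The strata defined below get multiplied by $S^1$, and all the quotients stay the same. So our theorems hold for $C$ if and only if they hold for $C\times S^1$. \emph{From now on we assume that $\dim_\RR C=2n$ is even.}
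\end{remark}

\subsection{Complex spaces}
Complex spaces are reduced and Hausdorff. A \emph{Poisson space} is one whose structure sheaf is a sheaf of Poisson algebras. Besides textbook material \cite{GR2}, we use the following results.
\begin{itemize}
\item[F1)] A directed family of coherent subsheaves of a coherent sheaf is stationary near every point. Hence so is a downward directed family of analytic sets \cite{GR2}.
\item[F2)] Let $F:X\to Y$ be holomorphic, with $X$ second countable and of bounded dimension. Suppose that $F$ is \emph{semi-proper}: for each compact $S\subset Y$, the set $S\cap F(X)$ is the image of a compact set. Then $F(X)$ is analytic in $Y$ \cite{Ku}.
\item[F3)] On a complex space, the continuous functions with analytic graph form the structure sheaf of a complex space, called the weak normalization. On a manifold they are the holomorphic functions \cite{AN,Wh}.
\item[F4)] Let $\Delta$ be a nowhere dense analytic subset of a normal space $Y$. Every finite unbranched covering of $Y\setminus\Delta$ extends to a finite holomorphic map $\tilde Y\to Y$ with $\tilde Y$ normal \cite{GR1}.
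\end{itemize}

\section{Holomorphic functions on branes}\label{hol}

\subsection{Holomorphic charts}
The following statement is also a consequence of \cite[Thm.~3.1]{Ba}.

\begin{prop}\label{charts}
Every point $p\in C$ has a connected neighborhood $U$ with a complex structure $I$ and holomorphic vector fields $V_1,\dots,V_m$ such that $A=T^{0,1}U\oplus\mathrm{span}\{V_a\}$ at every point of $U$.
\end{prop}

\begin{proof}
By \eqref{A}, $A_p$ defines a complex structure on $T_pC/\cF_p$. Since $\dim C$ is even, we can find complex-valued coordinates $z_1,\dots,z_n$ centered at $p$ such that $\db_j=\partial/\partial\bar z_j$ lies in $A_p$ for all $j$. In this proof $d$ is the differential of the Lie algebroid $\ell$. Complete the $d\bar z_j$ to a frame of $\ell^*$ by $\theta_1,\dots,\theta_m$. Summing over repeated indices, write
\begin{align*}
dz_i&=\mu_{ij}\,d\bar z_j+\nu_{ia}\,\theta_a,\\
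d\theta_a&=\tfrac12\beta_{ajk}\,d\bar z_j\wedge d\bar z_k+\Gamma_{abj}\,d\bar z_j\wedge\theta_b+\tfrac12\gamma_{abc}\,\theta_b\wedge\theta_c ,
\end{align*}
with $\beta$ and $\gamma$ skew in their last two indices. For any function $u$ we have
\begin{equation}\label{du}
du=(\db_ju+\mu_{ij}\partial_iu)\,d\bar z_j+\nu_{ia}\partial_iu\,\theta_a .
\end{equation}
Choose the $\theta_a$ to vanish on lifts of the $\db_j$ to $\ell_p$, so that $\mu(p)=0$. Multiplying them by a large constant makes $\nu(p)$ as small as we like.

\textbf{Step 1.} We look for new coordinates $z'$ and a new frame $\theta'_a=g_{ab}\theta_b+\alpha_{aj}d\bar z'_j$ such that
\begin{equation}\label{gauge}
\partial'_j\mu'_{ij}=0,\qquad \partial'_j\beta'_{ajk}+\db'_k\partial'_j\alpha_{aj}=0,\qquad \partial'_j\Gamma'_{abj}=0 .
\end{equation}
The functions $\mu',\beta',\Gamma'$ depend only on the 1-jet of the unknowns $(z',\alpha,g)$. So \eqref{gauge} is a determined quasilinear system of second order. At $p$, vary the first derivatives of the unknowns around those of $(z,0,1)$. By \eqref{du},
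\[
\delta\mu'_{ij}=\db_j\delta z_i,\qquad \delta\beta'_{ajk}=\db_j\delta\alpha_{ak}-\db_k\delta\alpha_{aj}+\cdots,\qquad \delta\Gamma'_{abj}=\db_j\delta g_{ab}+\cdots .
\]
Here the dots involve only derivatives of $\delta z$ and, in the last formula, of $\delta\alpha$. The principal part is thus triangular with $\partial_j\db_j$ on the diagonal, and the system is elliptic at this jet. By local solvability of determined elliptic systems \cite[Ch.~14, \S3]{Ta}, it has smooth solutions near $p$ whose 1-jet at $p$ is arbitrarily close to that of $(z,0,1)$. We take such a solution and drop the primes. The values $\mu(p)$ and $\nu(p)$ are still small.

\textbf{Step 2.} View $\mu,\nu,\beta,\Gamma,\gamma$ as families of $(0,k)$-forms in the coordinates $z$, with $k=1,0,2,1,0$. Call the whole collection $\epsilon$. Applying $\partial_k$ to the middle equation of \eqref{gauge} shows that $\partial_j\alpha_{aj}$ is harmonic. Hence \eqref{gauge} implies that $\db^*\epsilon$, taken for the Euclidean metric, is real analytic. By \eqref{du}, the identities $d^2z_i=0$ and $d^2\theta_a=0$ give
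\[
\db\epsilon=B_1\big((\mu,\nu),\partial\epsilon\big)+B_2(\epsilon,\epsilon),
\]
where $B_1,B_2$ are constant bilinear maps and $\partial\epsilon$ stands for first derivatives. Therefore
\[
(\db\db^*+\db^*\db)\epsilon=\db^*(B_1+B_2)+(\text{a real analytic form}).
\]
This is a determined analytic system for $\epsilon$, and it is elliptic where $\mu$ and $\nu$ are small. Smooth solutions of such systems are real analytic \cite{Mo}, so $\epsilon$ is real analytic near $p$.

\textbf{Step 3.} Now $\ell$ extends to a holomorphic Lie algebroid near $0\in\CC^{2n}$. Suppose that $e_1,\dots,e_j$ are commuting sections with independent anchors. Then the operators $[e_i,\cdot]$ form a flat partial connection, so any vector in the fiber at $0$ extends to a section commuting with $e_1,\dots,e_j$. By induction we obtain a frame $e_1,\dots,e_n,f_1,\dots,f_m$, dual at $0$ to $(d\bar z,\theta)$, with $[e_i,e_j]=[e_j,f_a]=0$.

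Let $w_1,\dots,w_n$ be independent first integrals of the $\pi(e_j)$. Since $\mu(p)$ is small, they restrict to complex coordinates on $C$, for which the $\pi(e_j)$ span $T^{0,1}$. The functions $\pi(f_a)w_i$ are killed by the $\pi(e_j)$, so they are holomorphic. We take $V_a=(\pi(f_a)w_i)\,\partial/\partial w_i$.
\end{proof}

We call $(U,I)$ a \emph{chart}. Different charts need not induce the same complex structure on their overlap. By \eqref{A}, in a chart $\cF_\CC=\mathrm{span}\{V_a,\bar V_a\}$, so the leaves are complex submanifolds. Also $A=T^{0,1}U+\cF_\CC$, and decomposing $e\in L$ along $\ell\oplus\bar\ell$ gives
\begin{equation}\label{JI}
\pi(\cJ e)\equiv-I\pi(e)\mod\cF .
\end{equation}

\subsection{The reduced space}

\begin{defi}
Let $\cO_C$ be the sheaf of smooth complex functions on $C$ annihilated by $A$. A continuous map from $C$ to a complex space is \emph{$\ell$-holomorphic} if it pulls back local holomorphic functions to sections of $\cO_C$.
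\end{defi}

Equivalently, the map is holomorphic in every chart and constant on the leaves. A product of two such maps is again one. If $\cF$ has constant rank, then it is a holomorphic foliation in every chart, and $\cO_C$ is the structure sheaf of the local leaf spaces. Holonomy transformations are then biholomorphic.

\begin{lemma}\label{bracket}
Let $\tilde h$ be a smooth extension to $M$ of a local section $h$ of $\cO_C$. Then $e_h=\cJ d\tilde h-i\,d\tilde h$ lies in $\bar\ell$ along $C$, so that $X_h=\sharp d\tilde h|_C$ lies in $\bar A$. The bracket $\{h,h'\}=X_h(h')$ makes $\cO_C$ a sheaf of Poisson algebras.
\end{lemma}

\begin{proof}
The section $e_h$ lies in $\bar E_+$, so it is orthogonal to $\bar\ell$. For $e\in\ell$ we have $\la e_h,e\ra=-2i\la d\tilde h,e\ra=0$. Thus $e_h\in L_\CC\cap\bar E_+=\bar\ell$. Changing the extension changes $X_h$ by a section of $\cF_\CC$, so the bracket is well defined.

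Let $e$ be a section of $E_+$ with $e|_C\in\Gamma(\ell)$. Since $d\tilde h$ is closed, $[e_h,e]=[\cJ d\tilde h+i\,d\tilde h,e]$. Along $C$ the left side lies in $L_\CC$ and the right side lies in $E_+$, so both lie in $\ell$. Hence
\[
\pi(e)X_hh'=X_h\pi(e)h'-\pi([e_h,e])h'=0,
\]
that is, $\{h,h'\}\in\cO_C$. The Poisson identities are inherited from $M$.
\end{proof}

\begin{defi}
The \emph{reduced space} $q:C\to\un C$ is the topological quotient in which $p$ and $p'$ are identified if $f(p)=f(p')$ for all $\ell$-holomorphic maps $f$. Each such $f:C\to Y$ descends to a continuous map $\un f:\un C\to Y$. Let $\cO_{\un C}$ be the sheaf of functions that are locally of the form $u\circ\un f$, with $u$ a local holomorphic function on $Y$. Let $\cH\subset\cO_C$ be the sheaf of germs of the form $u\circ f$.
\end{defi}

The space $\un C$ is Hausdorff. Its points can be much larger than leaves, so it is not evident that the bracket descends. The idea is to regard the bracket itself as an $\ell$-holomorphic map.

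For a complex space $Y$, let $Y^{(2)}$ be the complex space of pairs $(y,b)$ with $b\in\wedge^2T_yY$, where $T_yY$ is the Zariski tangent space. If locally $Y\subset\CC^N$ has ideal $(g_1,\dots,g_s)$, then $Y^{(2)}\subset Y\times\wedge^2\CC^N$ is cut out by $\iota_{dg_k}b=0$. Local holomorphic functions $u,v$ on $Y$ define a holomorphic function $du\wedge dv$ on $Y^{(2)}$.

\begin{prop}\label{poisson}
Every $\ell$-holomorphic map $f:C\to Y$ lifts to an $\ell$-holomorphic map $f^{(2)}:C\to Y^{(2)}$ such that
\begin{equation}\label{prol}
\{u\circ f,v\circ f\}=(du\wedge dv)\circ f^{(2)} .
\end{equation}
Consequently $\cH$ and $\cO_{\un C}$ are sheaves of Poisson algebras.
\end{prop}

\begin{proof}
In a local embedding $Y\subset\CC^N$, let $f^{(2)}=(f,b)$, where $b$ has components $\{f_i,f_j\}$. These lie in $\cO_C$ by Lemma \ref{bracket}. The chain rule gives $\iota_{dg_k}b=0$, because $g_k\circ f=0$. It also gives \eqref{prol}, which shows that $f^{(2)}$ does not depend on the embedding. Any two germs in $\cH$ or $\cO_{\un C}$ come from a single map $f$, by taking a product. So \eqref{prol} proves the last claim.
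\end{proof}

\section{The case of arbitrary branes}\label{arb}

Put $\Lambda_p=\{dh_p:h\in\cH_p\}\subset T^*_pC\otimes\CC$ and $Z_0=C$. Given $Z_k$, let $Z_k^\circ$ be the set of its points near which $Z_k$ is a smooth submanifold and $\dim(\Lambda_x|_{T_xZ_k})$ is constant. Put $Z_{k+1}=Z_k\setminus Z_k^\circ$. The \emph{strata} of $C$ are the connected components of the sets $Z_k^\circ$.

\begin{lemma}\label{strat}
Each $Z_k$ is analytic in every chart. The strata form a locally finite partition of $C$ into unions of leaves, and $Z_0^\circ$ is a single open dense stratum. For $h\in\cH$, the real and imaginary parts of $X_h$ are tangent to all strata.
\end{lemma}

\begin{proof}
In a chart $U$, the images of the maps $f^*\Omega^1_Y\to\Omega^1_U$ form a directed family of coherent sheaves. By F1) their union $\mathcal N$ is coherent, and it is locally generated by finitely many $dh_j$ with $h_j\in\cH$.

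Assume that $Z_k$ is analytic in $U$. It is a smooth submanifold exactly at its regular points, since a smooth submanifold whose tangent spaces are complex on a dense set is a complex submanifold. So $Z_{k+1}$ is the union of the singular locus of $Z_k$ and the locus where the quotient of $\Omega^1_{Z_k}$ by the image of $\mathcal N$ is not locally free. This is a nowhere dense analytic subset of $Z_k$. It follows that $Z_{n+1}$ is empty, that the partition is locally finite, and that $Z_0^\circ$ is connected and dense.

Let $v$ be a local real vector field with $v(\cH)\subset\cH$. Then $\mathcal L_v\,dh_j=d(vh_j)$ is a combination of the $dh_k$ with smooth coefficients. So the flow of $v$ preserves $\Lambda$, and therefore every $Z_k$ and every stratum. This applies to $v=\sharp dg$ with $g|_C=0$, which kills $\cH$. It also applies to the real and imaginary parts of $X_h$, because $X_h$ preserves $\cH$ by Prop.~\ref{poisson} and $\bar X_h\in A$ kills it.
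\end{proof}

Let $P$ be a stratum and $q_P:P\to\un P$ a surjective submersion. Put
\[
L_P=\big(L\cap\pi^{-1}(TP)\big)+N^*P,\qquad K=L_P\cap\pi^{-1}(\ker dq_P).
\]
Then $K$ is an isotropic subbundle of $E|_P$, and $\kp=L_P+(\ker dq_P)^\circ$. Since $L_P\cap T^*M=N^*P$, there is a well-defined map
\[
\Psi:\kp\to\un E:=T\un P\oplus T^*\un P,\qquad \Psi(e+\xi)=dq_P(\pi e)+\eta ,
\]
where $e\in L_P$ and $\xi|_{TP}=q_P^*\eta$.

\begin{thm}[Stratified brane reduction]\label{strata}
Let $(C,L)$ be any brane and $P$ a stratum. There are a canonical holomorphic Poisson manifold $\un P$ and a surjective submersion $q_P:P\to\un P$, constant on the leaves, with the following properties. Every $\ell$-holomorphic map $f$ on $C$ restricts on $P$ to $f_P\circ q_P$ with $f_P$ holomorphic, and near each point of $\un P$ some $f_P$ is an embedding. The induced map $\un P\to\un C$ preserves brackets. Further:
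\begin{itemize}
\item[a)] $E$ induces the untwisted Courant algebroid $\un E$. That is, $\Psi$ is fiberwise onto with kernel $K$, and it preserves pairings, anchors, and brackets of projectable sections.
\item[b)] $\cJ$ induces the generalized complex structure $\un\cJ$ given by \eqref{tri}. That is, $\Psi$ maps $\kp\cap\cJ\kp$ onto $\un E$, and there $\Psi\cJ=\un\cJ\Psi$.
\item[c)] $L$ induces a space-filling brane, namely $\Psi(L\cap\kp)=T\un P$.
\end{itemize}
\end{thm}

\begin{proof}
\textbf{Step 1.} We construct $\un P$. Let $r$ be the constant dimension of $\Lambda|_{TP}$. Each point of $P$ has a neighborhood $W\subset P$ with a submersion $\kappa:W\to B$ onto a ball in $\CC^r$, with connected fibers, of the form $\kappa=u\circ f_0|_W$. Every $\ell$-holomorphic map $f$ is constant on the fibers of $\kappa$, so $f|_W=f_W\circ\kappa$ with $f_W$ holomorphic. Since $u\circ(f_0)_W$ is the identity, $(f_0)_W$ is an embedding.

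For $p\in W$ and $p'\in W'$, write $p\approx p'$ if there is a biholomorphism $\tau$ from a connected neighborhood of $\kappa(p)$ to a neighborhood of $\kappa'(p')$ such that
\[
\tau(\kappa(p))=\kappa'(p'),\qquad f_{W'}\circ\tau=f_W\quad\text{for all }f .
\]
This is an equivalence relation, independent of the choice of $W$ and $W'$. The balls $B$ inject into $\un P:=P/{\approx}$ as open sets, with the maps $\tau$ as transition functions.

It remains to see that $\approx$ is closed, so that $\un P$ is Hausdorff. Let $p_k\approx p_k'$ with $p_k\to p$ and $p_k'\to p'$. Choose $f$ such that both $f_W$ and $f_{W'}$ are embeddings. Their images are $r$-dimensional submanifolds through $f(p)=f(p')$, and they have the same germ at each of the points $f(p_k)\to f(p)$. Their intersection therefore has dimension $r$ at $f(p)$, so they agree near $f(p)$. Put $\tau=f_{W'}^{-1}\circ f_W$ on a connected neighborhood of $\kappa(p)$. For large $k$, its germ at $\kappa(p_k)$ is the one witnessing $p_k\approx p_k'$. By the identity theorem, $g_{W'}\circ\tau=g_W$ on the whole neighborhood for every $\ell$-holomorphic $g$. Thus $p\approx p'$.

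So $\un P$ is a complex manifold, and every $f$ descends to a holomorphic map $f_P$. Since $\cF\subset\ker d\kappa$, the map $q_P$ is constant on the leaves.

\textbf{Step 2.} For $h\in\cH$ let $\un h$ be the induced germ on $\un P$. These germs include local coordinates. By \eqref{prol}, $\{u\circ f,v\circ f\}|_P$ descends to the function $(du\wedge dv)\circ f^{(2)}_P$. By Lemma \ref{strat}, $\{h,h'\}|_P=X_h(h'|_P)$. So this bracket depends only on $\un h$ and $\un h'$, and it obeys the chain rule. It is therefore given by a holomorphic bivector $\sigma$ on $\un P$, which inherits the Jacobi identity. As $X_h\in\bar A$ kills $\bar h'$, we have
\begin{equation}\label{push}
dq_P(X_h)=\sigma(d\un h,\cdot).
\end{equation}

\textbf{Step 3.} In a local untwisted splitting with $L=TC\oplus N^*C$ we have
\[
K=\ker dq_P\oplus N^*P,\qquad \kp=TP\oplus(\ker dq_P)^\circ,\qquad L\cap\kp=TP\oplus N^*C,
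\]
and $\Psi$ is the obvious projection. This gives a) and c), as in \cite[Ex.~3.9]{Za}.

For b), fix a point of $P$. Let $Q\subset\kp_\CC$ be spanned by $L\cap\pi^{-1}(TP)$ and by the covectors $d\tilde h$, $h\in\cH$, together with their conjugates. Then $\Psi(Q)=\un E_\CC$.

In a chart, $P$ is a complex submanifold with $\cF\subset TP$. So by \eqref{JI}, $\cJ$ preserves $L\cap\pi^{-1}(TP)$, and there $\Psi\cJ=-I\Psi=\un\cJ\Psi$. Next, $\cJ d\tilde h=e_h+i\,d\tilde h$ lies in $Q$ by Lemmas \ref{bracket} and \ref{strat}, and \eqref{push} gives
\[
\Psi(\cJ d\tilde h)=\sigma(d\un h,\cdot)+i\,d\un h=\un\cJ\,d\un h .
\]
Hence $Q$ is $\cJ$-invariant and $\Psi\cJ=\un\cJ\Psi$ on $Q$. In particular $\kp\cap\cJ\kp$ maps onto $\un E$. Finally, for $e\in\kp\cap\cJ\kp$ and $e'\in Q$,
\[
\la\Psi\cJ e,\Psi e'\ra=-\la e,\cJ e'\ra=-\la\Psi e,\un\cJ\Psi e'\ra=\la\un\cJ\Psi e,\Psi e'\ra .
\]
Since $\Psi(Q)=\un E_\CC$, this proves b).
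\end{proof}

\begin{remark}
Suppose that $C/\cF$ is a smooth manifold and the projection is a submersion. Holonomy is biholomorphic, so $C/\cF$ is a complex manifold and the projection is $\ell$-holomorphic. Then $P=C$, $\un P=C/\cF$ and $K=L\cap\pi^{-1}(\cF)$, and Thm.~\ref{strata} becomes \cite[Thm.~7.4]{Za}.
\end{remark}

\section{The case of locally compact reduced spaces}\label{lc}

\subsection{Categorical quotients}
A \emph{categorical quotient} of $C$ is an $\ell$-holomorphic map $r:C\to Y$ such that every $\ell$-holomorphic map equals $\phi\circ r$ for a unique holomorphic map $\phi$.

\begin{prop}\label{cat}
If $r:C\to Y$ is a categorical quotient, then $r$ is surjective, $Y$ is normal, and $Y$ has a unique Poisson structure for which $r^*$ preserves brackets.
\end{prop}

\begin{proof}
If $y\notin r(C)$, then $r=\phi\circ r$ for some $\phi:Y\to Y\setminus\{y\}$. Uniqueness forces $\phi=\mathrm{id}_Y$, which is absurd.

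The set of points near which $r$ maps into $Y_{\rm sing}$ is open, and it is closed by the identity theorem in charts. Since $r$ is onto and $C$ is connected, this set is empty. So on each chart $r$ lifts uniquely to the normalization $Y'\to Y$. The lifts agree over $Y_{\rm reg}$, hence by density they glue to an $\ell$-holomorphic map. Factoring this map through $r$ gives a holomorphic section of $Y'\to Y$, so $Y$ is normal.

In the same way, $r^{(2)}=s\circ r$ for a holomorphic section $s$ of $Y^{(2)}\to Y$. Put $\{u,v\}=(du\wedge dv)\circ s$. By \eqref{prol}, $r^*$ preserves brackets. The Jacobi identity and uniqueness follow because $r^*$ is injective.
\end{proof}

\begin{lemma}\label{glue}
Let $r:C\to Y$ be a topological quotient map, constant on the leaves, onto a Hausdorff space.
\begin{itemize}
\item[1)] Every compact subset of $Y$ is the image of a compact subset of $C$.
\item[2)] Assume that $Y$ is locally compact, and that each point has a neighborhood with a continuous injection $\phi$ into some $\CC^N$ such that the components of $\phi\circ r$ lie in $\cO_C$. Then $Y$, with the sheaf of functions $h$ such that $h\circ r\in\cO_C$, is a complex space.
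\end{itemize}
\end{lemma}

\begin{proof}
1) Let $(S_k)$ be a compact exhaustion of $C$ and let $S\subset Y$ be compact. Suppose that there are points $y_k\in S\setminus r(S_k)$ for all $k$. They form an infinite set meeting each $r(S_k)$ in finitely many points. Every subset of it has closed preimage, so it is closed and discrete. This contradicts the compactness of $S$. Hence $S=r(S_k\cap r^{-1}(S))$ for some $k$.

2) Let $S$ be a compact neighborhood of $y$ in the domain of $\phi$. Choose an open set $V\ni\phi(y)$ missing $\phi(\partial S)$. Then $W=S\cap\phi^{-1}(V)$ is open in $Y$, and $\phi:W\to V$ is a proper injection. So it is a homeomorphism onto a closed set $B\subset V$.

Let $X$ be the disjoint union of countably many connected open subsets of charts that cover $r^{-1}(W)$. The holomorphic map $F:X\to V$ induced by $\phi\circ r$ is semi-proper by 1). So $B$ is analytic by F2).

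Let $h$ be a function on an open subset of $B$. If $h\circ\phi\circ r\in\cO_C$, then $h$ is continuous, since $r$ is a quotient map. The graph of $h$ is the image of the semi-proper map $(F,h\circ F)$, so it is analytic. Conversely, if $h$ is continuous with analytic graph, then so is $h\circ F$. Thus $h\circ\phi\circ r$ is holomorphic in charts and constant along the leaves, so it lies in $\cO_C$. This identifies $W$ with the weak normalization of $B$, which is a complex space by F3).
\end{proof}

\subsection{The main theorem}

\begin{thm}[Singular brane reduction]\label{main}
Let $(C,L)$ be any brane.
\begin{itemize}
\item[1)] $(\un C,\cO_{\un C})$ is a complex space if and only if $\un C$ is locally compact.
\item[2)] In that case $\un C$ is a normal Poisson space and $q$ is the categorical quotient. The reduction $\un P$ of the open stratum is a dense open subset of $\un C_{\rm reg}$.
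\item[3)] If $C$ is compact, or more generally admits a proper $\ell$-holomorphic map, then $\un C$ is a normal Poisson space. Moreover $q$ is proper with connected fibers, and $q_*\cO_C=\cO_{\un C}$.
\end{itemize}
\end{thm}

\begin{proof}
\textbf{1)} Complex spaces are locally compact. Conversely, suppose that a point of $\un C$ has a compact neighborhood. By Lemma \ref{glue} 1), this neighborhood is $q(S)$ for a compact set $S\subset C$.

As $f$ ranges over the $\ell$-holomorphic maps, the sets $\{(p,p'):f(p)=f(p')\}$ form a downward directed family. They are analytic in every product of two charts. By F1) and the compactness of $S\times S$, there is a single $f$ for which $\un f$ is injective on $q(S)$. Composing with a local embedding of the target, we can apply Lemma \ref{glue} 2).

So $\un C$ is a complex space for the sheaf $\cO'$ of functions $h$ with $h\circ q\in\cO_C$. Clearly $\cO_{\un C}\subset\cO'$. The reverse inclusion holds because $q:C\to(\un C,\cO')$ is itself $\ell$-holomorphic.

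\textbf{2)} By the definition of $\cO_{\un C}$, all the maps $\un f$ are holomorphic. So $q$ is a categorical quotient and Prop.~\ref{cat} applies. It follows that $\dim\Lambda_p$ is the rank of $q$ at $p$. Since $q$ is onto, this rank equals $\dim\un C$ on the open stratum $P$. Thus $\un P\to\un C$ is an immersion between spaces of equal dimension. It is a local isomorphism, because normal spaces are locally irreducible. If $q(p)=q(p')$ with $p\in W$ and $p'\in W'$, then $\tau=q_{W'}^{-1}\circ q_W$ shows that $p\approx p'$. So $\un P\to\un C$ is injective. Its image is dense because $P$ is dense.

\textbf{3)} If $f$ is proper, then so are $\un f$ and $q$. Hence $\un C$ is locally compact, and 1) and 2) apply.

The set $\Delta=q(Z_1)$ is analytic, by F2) applied to the disjoint union of the pieces of $Z_1$ in countably many charts. It is nowhere dense by Sard's theorem. Over $\un C\setminus\Delta$ the map $q$ is a proper submersion, hence a fiber bundle. So the connected components of its fibers form a finite unbranched covering of $\un C\setminus\Delta$. By F4), this extends to a finite map $\tilde Y\to\un C$.

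The tautological map $C\setminus q^{-1}(\Delta)\to\tilde Y$ extends to an $\ell$-holomorphic map on $C$. Indeed, over a small open set $V\subset\un C$ the space $\tilde Y$ is an analytic subset of $V\times\CC^s$ with bounded second projection, so Riemann's extension theorem applies in each chart. The extension factors through $q$. Hence the fibers of $q$ over $\un C\setminus\Delta$ are connected.

These fibers are compact, and they are complex submanifolds in every chart. By the maximum principle, any $h\in\cO_C(q^{-1}(V))$ is constant on them. So $h$ descends to a holomorphic function on $V\setminus\Delta$. This function is locally bounded on $V$ because $q$ is proper, and it extends to $V$ by normality. This proves $q_*\cO_C=\cO_{\un C}$.

Finally, a disconnected fiber would yield, by properness, a locally constant function on some $q^{-1}(V)$ taking two values on that fiber. Such a function does not descend, so all fibers are connected.
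\end{proof}

The examples below use the following construction. Let $(N,\sigma_0)$ be a holomorphic Poisson manifold and $X$ a holomorphic vector field preserving $\sigma_0$. Then $\sigma_0+X\wedge\partial_t$ is a Poisson structure on $N\times\CC$. The hypersurface $C=N\times\{0\}$ is a brane, and its leaves are the complex orbits of $X$.

\begin{ex}[A compact brane with a conifold point]\label{cone}
On $\CC^4$ take
\[
X=x_1\partial_{x_1}+x_2\partial_{x_2}-y_1\partial_{y_1}-y_2\partial_{y_2},\qquad \sigma_0=x_1\partial_{x_1}\wedge y_1\partial_{y_1} .
\]
The map $f=(x_iy_j)$ is onto the cone $Y_0$ of singular $2\times2$ matrices. Its nonzero fibers are leaves, and all leaves in the zero fiber accumulate at the origin. Its restriction to $\{|x|=|y|\}$ is proper and onto. So $\un f$ is a homeomorphism onto $Y_0$. By Thm.~\ref{main} and the normality of $Y_0$, the map $f$ is the categorical quotient of $\CC^4$.

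Let $N\supset\CC^4$ be a smooth toric compactification on which $f$ extends to a map $N\to\mathbb P^4$. Both $X$ and $\sigma_0$ extend to $N$, which gives a compact brane $C$. The inclusion $\CC^4\subset C$ induces a holomorphic map $s:Y_0\to\un C$ with dense image and $\un f\circ s=\mathrm{id}$. The image of $s$ is closed in $\un f^{-1}(Y_0)$, hence equal to it. Thus $\un C$ contains $Y_0$ as an open subset. The vertex is not a quotient singularity, since its link is $S^2\times S^3$.
\end{ex}

\begin{ex}[A brane with no categorical quotient]\label{counter}
On $C=\CC^4$, with coordinates $(a,b,c,d)$, take
\[
X=a\partial_b+c\partial_d,\qquad \sigma_0=\partial_a\wedge\partial_b+\partial_c\wedge\partial_d .
\]
This vector field is a classical source of counterexamples in invariant theory; see \cite{AH} for related ones. The map $f=(a,c,ad-bc)$ is $\ell$-holomorphic, and its image is
\[
\big((\CC^2\setminus\{0\})\times\CC\big)\cup\{0\}\subset\CC^3 .
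\]
Its fibers over the first piece are leaves. For $\varepsilon\neq0$, the points $(\varepsilon u,b,\varepsilon v,d)$ and $(\varepsilon u,b+u,\varepsilon v,d+v)$ lie on the same leaf. Letting $\varepsilon\to0$ shows that every $\ell$-holomorphic map is constant on $f^{-1}(0)=\{a=c=0\}$.

A categorical quotient $Y$ would be connected and normal by Prop.~\ref{cat}, and $f$ would induce a holomorphic bijection from $Y$ onto $f(C)$. Then $Y$ would have pure dimension 3, and $Y\to\CC^3$ would be open by the open mapping theorem. But $f(C)$ is not open. So no categorical quotient exists, and $\un C$ is not a complex space. Thm.~\ref{strata} still applies: there are two strata, and they reduce to the two pieces of $f(C)$.
\end{ex}

\section{The case of Hausdorff leaf spaces}\label{leaf}

\begin{thm}[Orbifold brane reduction]\label{haus}
Let $(C,L)$ be a brane whose leaf space $C/\cF$ is Hausdorff. Then $\cF$ has constant rank, $\un C=C/\cF$, and $\un C$ is locally the quotient of a holomorphic Poisson manifold by a finite group of automorphisms.
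\end{thm}

\begin{proof}
The projection $r:C\to C/\cF$ is open, so $C/\cF$ is locally compact and locally connected. Fix $p\in C$ and a chart around it. Let $T$ be a small complex submanifold through $p$, complementary to $\cF_p$, transverse to $\cF$, and identified with a ball centered at $p$. The map $\rho=r|_T$ is open.

\textbf{Step 1.} We show that $\cF$ is regular. The leaf through $p$ meets $T$ in a countable set, so it misses the boundary of some smaller concentric ball $B$. Since $\rho(\partial B)$ is compact, the leaves through points $x\in B$ near $p$ also miss $\partial B$.

Such a leaf is closed, so it meets $B$ in a compact set. At a point of this set of maximal norm, the leaf meets $T$ in a complex submanifold of real dimension $\dim\cF_x-\dim\cF_p$. By the maximum principle this dimension is zero. These leaves fill a neighborhood of $p$, so the rank of $\cF$ is locally constant, hence constant.

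\textbf{Step 2.} Each leaf meets $T$ in a closed countable set. If this set is not empty it has an isolated point, and then by holonomy all its points are isolated. Shrink $B$ so that the leaf through $p$ meets $\bar B$ only at $p$. Let $V$ be a connected open neighborhood of $\rho(p)$ in $\rho(B)\setminus\rho(\partial B)$, and put $D=B\cap\rho^{-1}(V)$.

From now on $\rho$ denotes the restriction $D\to V$, which is proper and open with finite fibers. Every component of $D$ maps onto $V$, hence contains $p$. So $D$ is connected. Put $R(x)=\rho^{-1}(\rho(x))$. Holonomy and properness give the following.
\begin{itemize}
\item[i)] For $x'\in R(x)$ there is a biholomorphic germ $g:(D,x)\to(D,x')$ with $\rho\circ g=\rho$.
\item[ii)] If $x_k\to x$ and $x_k'\in R(x_k)$, then a subsequence of $(x_k')$ converges to a point of $R(x)$.
\end{itemize}

We bound $|R(x)|$ by an argument from the theory of analytic multifunctions \cite{Au}. For a linear form $\lambda$ on $T$, let
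\[
\delta_{m,\lambda}(x)=\max_{x_0,\dots,x_m\in R(x)}\ \prod_{i<j}|\lambda(x_i)-\lambda(x_j)| .
\]
This function is upper semicontinuous by ii). By i), near each point it dominates the modulus of a holomorphic function, with equality at that point. So $\log\delta_{m,\lambda}$ is plurisubharmonic or identically $-\infty$.

By i), the sets $\{x:|R(x)|\le m\}$ are closed, and by Baire's theorem one of them has an interior point. For this $m$, all the $\delta_{m,\lambda}$ vanish on an open set, hence on $D$. So $|R(x)|$ is bounded.

\textbf{Step 3.} Now let $m$ be the maximum of $|R(x)|$, attained on the open set $D_0$. Locally on $D_0$ we have $R(x)=\{g_1(x),\dots,g_m(x)\}$ with $g_j$ holomorphic. Choose $\lambda$ injective on one of these fibers. Extend the function $\prod_{i\ne j}(\lambda g_i-\lambda g_j)$ by zero outside $D_0$. Its modulus is $\delta_{m-1,\lambda}^2$, so it is continuous, and by Rad\'o's theorem it is holomorphic. Thus $D\setminus D_0$ lies in a proper analytic subset.

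The coefficients of $\prod_j\big(t-\lambda(g_j(x))\big)$, viewed as a polynomial in $(t,\lambda)$, are bounded holomorphic functions on $D_0$. They extend to a holomorphic map $\Phi:D\to\CC^N$. By i) and the density of $D_0$, the map $\Phi$ is constant on the fibers of $\rho$. By i) and ii), the distinct factors of the polynomial $\Phi(x)$ are exactly the $t-\lambda(x')$ with $x'\in R(x)$.

So $\Phi=\phi\circ\rho$ for a continuous injection $\phi:V\to\CC^N$. The components of $\phi\circ r$ lie in $\cO_C$, because holonomy is biholomorphic. By Lemma \ref{glue}, $C/\cF$ is a complex space and $r$ is $\ell$-holomorphic. Hence $C/\cF=\un C$, and this is a normal Poisson space by Thm.~\ref{main}.

\textbf{Step 4.} The map $\rho:D\to V$ is finite and holomorphic, and $V$ is normal. So outside an analytic set $\Sigma\subset D$ of codimension at least 2, it has the local form $(w,z)\mapsto(w,z^e)$. Consider the holomorphic germs $g$ with $\rho\circ g=\rho$. Near $x\notin\Sigma$, they are obtained by rotating $z$ by an $e$-th root of unity and then applying one of the finitely many maps chosen by i). Hence these germs form an $m$-sheeted covering of $D\setminus\Sigma$.

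For a small ball $D'$ around $p$, the set $D'\setminus\Sigma$ is simply connected, so the covering is trivial over it. Its sheets are bounded holomorphic maps. They extend to maps $g_1,\dots,g_m$ on $D'$, which satisfy $\rho\circ g_j=\rho$ by ii). By the identity theorem, every germ $g$ as above at a point of $D'$ is the germ of some $g_j$. In particular $R(x)=\{g_1(x),\dots,g_m(x)\}$ on $D'$.

The germs of the $g_j$ at $p$ fix $p$ and form a finite monoid $G$. Each has finite fibers, so it is open and can be cancelled on the right. Therefore $G$ is a group, and near $\rho(p)$ the space $\un C$ is the quotient of a neighborhood of $p$ in $T$ by $G$. The bracket on $\cO_C$ makes $T$ a holomorphic Poisson manifold. The group $G$ preserves this structure, because $\rho$ is a Poisson map and generically a local isomorphism.
\end{proof}

\begin{remark}
The regularity of $\cF$ depends on the brane structure. Let $X$ be the rotation vector field on $\RR^2$. Then $\RR^2\times\{0\}$ is coisotropic in $(\RR^3,X\wedge\partial_t)$, and its foliation is singular, although its leaf space is a half-line.
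\end{remark}

\begin{ex}[Kummer surfaces]
Let $T_2$ be a complex 2-torus with a constant nondegenerate bivector $\sigma_0$, and $T_1$ an elliptic curve with a point $\tau$ of order two. Let $N$ be the quotient of $T_2\times T_1$ by the free involution $(x,w)\mapsto(-x,w+\tau)$, and let $X=\partial_w$. The construction of Section \ref{lc} gives a compact brane in a symplectic manifold. Its leaf space is $T_2/\pm1$, so orbifold points do occur in Thm.~\ref{haus}.
\end{ex}

\begin{thebibliography}{99}

\bibitem{AH} A.~A'Campo-Neuen and J.~Hausen, Examples and counterexamples for existence of categorical quotients, \emph{J. Algebra} 231 (2000).

\bibitem{AM} Y.~Ait Mohamed and M.~Mayrand, Integration and quantization of 1-shifted coisotropics, arXiv:2610.10151.

\bibitem{AN} A.~Andreotti and F.~Norguet, La convexit\'e holomorphe dans l'espace analytique des cycles d'une vari\'et\'e alg\'ebrique, \emph{Ann. Scuola Norm. Sup. Pisa} 21 (1967).

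\bibitem{Au} B.~Aupetit, \emph{A primer on spectral theory}, Springer, 1991.

\bibitem{Ba} M.~Bailey, The local structure of generalized complex branes, arXiv:1711.05249.

\bibitem{BCMZ} H.~Bursztyn, A.~S.~Cattaneo, R.~A.~Mehta and M.~Zambon, Graded geometry and generalized reduction, arXiv:2306.01508.

\bibitem{Ca} H.~Cartan, Quotients of complex analytic spaces, in \emph{Contributions to function theory}, Bombay, 1960, 1--15.

\bibitem{CM} P.~Crooks and M.~Mayrand, Symplectic reduction along a submanifold, arXiv:2107.03198.

\bibitem{Fu} M.~Furushima, On semi-proper equivalence relations on complex spaces, \emph{Mem. Fac. Sci. Kyushu Univ. Ser. A} 34 (1980), 127--130.

\bibitem{GR1} H.~Grauert and R.~Remmert, Komplexe R\"aume, \emph{Math. Ann.} 136 (1958), 245--318.

\bibitem{GR2} H.~Grauert and R.~Remmert, \emph{Coherent analytic sheaves}, Springer, 1984.

\bibitem{Gu} M.~Gualtieri, Generalized complex geometry, \emph{Ann. of Math.} 174 (2011), 75--123.

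\bibitem{Ho} H.~Holmann, Holomorphe Bl\"atterungen komplexer R\"aume, \emph{Comment. Math. Helv.} 47 (1972).

\bibitem{Ku} N.~Kuhlmann, \"Uber holomorphe Abbildungen komplexer R\"aume, \emph{Arch. Math.} 15 (1964).

\bibitem{Ma} B.~Malgrange, Sur l'int\'egrabilit\'e des structures presque-complexes, in \emph{Symposia Mathematica II}, Academic Press, 1969.

\bibitem{MV} C.~E.~Mart\'inez and A.~Verjovsky, Bounded leaf volumes and analytic quotients of singular holomorphic foliations, arXiv:2610.22920.

\bibitem{Mo} C.~B.~Morrey, On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations I, \emph{Amer. J. Math.} 80 (1958).

\bibitem{SL} R.~Sjamaar and E.~Lerman, Stratified symplectic spaces and reduction, \emph{Ann. of Math.} 134 (1991), 375--422.

\bibitem{Ta} M.~E.~Taylor, \emph{Partial differential equations III}, Springer, 1996.

\bibitem{Wh} H.~Whitney, \emph{Complex analytic varieties}, Addison-Wesley, 1972.

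\bibitem{Za} M.~Zambon, Reduction of branes in generalized complex geometry, \emph{J. Symplectic Geom.} 6 (2008), 353--378; arXiv:math/0701740.

\end{thebibliography}

\end{document}
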